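\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Collision of Lifshitz Particles near 1+1-Dimensional Ho\v{r}ava-Lifshitz Black Holes: Sharp Energy Limit and Unbounded Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of mass (CM) energy of particles colliding near a 1+1-dimensional Ho\v{r}ava-Lifshitz black hole is studied for matter which shares the anisotropic scaling of the theory, with exponent $z>1$ and scale $\mu$. In the static preferred frame any two infalling particles reach unbounded CM energy at the horizon, at the largest rate allowed by energy conservation. No outgoing particle, explosion or fine tuning is needed. For maximal foliations which cross the horizon with shift $\beta$, and whose lapse falls to zero inside it, we treat arbitrary cascades of collisions and decays and find exactly two possibilities. If the lapse is monotonic the CM energy is bounded, and for infalling photons of total Killing energy $E$ its least upper bound is $\mu(E/\mu\beta)^{z}$. Otherwise two sufficiently energetic photons can start a cascade in which it grows exponentially with time. In 3+1 dimensions angular momentum restores the exponential growth, even for the Schwarzschild black hole with its regular preferred foliation.
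\end{abstract}

\maketitle

\section{INTRODUCTION}

Gravity in two spacetime dimensions retains horizons, redshift and singularities while leaving a particle only two directions in which to move. Questions which are hard in four dimensions can therefore be answered there in full. One such question, raised by Ba\~{n}ados, Silk and West (BSW) \cite{BSW}, is whether a black hole can turn a finite supply of energy into collisions of arbitrarily high center of mass (CM) energy. Rotating holes can do so with finely tuned particles, or through multiple scattering \cite{grib}. For neutral particles near a static hole the known routes call for an external force, spin, a particle placed almost at rest next to the horizon, or a white hole \cite{force,spin,hackmann,topo}. Head-on collisions, which go back to \cite{piran}, also give a divergence. However, the required outgoing particle cannot be made in a near-horizon collision of relativistic infalling particles with finite masses \cite{leider,zas}.

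Halilsoy and \"{O}vg\"{u}n \cite{HO} examined the problem for the 1+1-dimensional Ho\v{r}ava-Lifshitz (HL) black holes of Bazeia, Brito and Costa \cite{costa}. They found a finite CM energy for two infalling massive particles and an unbounded one for a head-on collision, with the outgoing particle ascribed to an unspecified explosion. Their particles follow geodesics, as do those in other studies of the BSW effect in HL gravity \cite{sadeghi,becar}. The defining feature of the theory \cite{Horava}, that frequency grows as the power $z$ of momentum, then plays no part in the collision. This feature is known to change trajectories \cite{rama,cropp} and reaction thresholds \cite{threshold}. It also lets fast particles leave the region behind the Killing horizon, up to an inner boundary called the universal horizon \cite{BJS,BS,BBM}.

Since that region contains states of negative Killing energy, it may serve as an ergoregion. Eling, Foster, Jacobson and Wall \cite{eling} used it for a Penrose process with two limiting speeds, prepared by an external agent. Benkel et al.\ \cite{benkel} showed, for two limiting speeds, that a single radial splitting of a body dropped from infinity extracts nothing when gravity is attractive. Superradiant scattering of Lifshitz waves has been reported in \cite{super}. These works concern the energy which escapes. To our knowledge the largest collision energy available to Lifshitz particles has not been determined.

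Our aim is to determine it. On the backgrounds of \cite{HO} we obtain the BSW effect from infalling particles alone, at a rate which is optimal and at least as large as the head-on one. We then pass to preferred frames which are regular at the Killing horizon and allow any finite sequence of collisions, decays and explosions. For vanishing extrinsic curvature we find a necessary and sufficient condition for the CM energy to stay bounded, together with a sharp bound. Throughout, the particles are test particles and every reaction permitted by the conservation laws is admitted.

The paper is arranged as follows. Section II describes the black holes and their preferred frames. Section III gives the CM energy and its horizon limit in the static frame. The upper limit for cascades is derived in Section IV, and cascades of unbounded energy are constructed in Section V. Section VI contains examples, including naked singularities. Angular momentum is added in Section VII, and we conclude in Section VIII.

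\section{1+1-D HL BLACK HOLE AND ITS PREFERRED FRAME}

The metrics of \cite{costa}, which we use as fixed backgrounds, are
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dx^{2}}{f},\qquad
f(x)=2C_{2}+\frac{A}{\eta}x^{2}-2C_{1}x+\frac{B}{\eta x}+\frac{C}{3\eta x^{2}}.
\label{f}
\end{equation}
In HL theory a background consists of a metric together with a preferred foliation. If the foliation is stationary, with time $T$ and proper distance $y$ along the slices, the line element reads
\begin{equation}
ds^{2}=-N(y)^{2}dT^{2}+\left(dy+\beta(y)\,dT\right)^{2}.
\label{adm}
\end{equation}
Here $N>0$ and $\beta$ are smooth on an open interval $I$, and $y$ increases outward. The two forms are related by
\begin{equation}
dx=N\,dy,\qquad dt=dT-\frac{\beta}{f}\,dy,\qquad f=N^{2}-\beta^{2}.
\end{equation}
A prime will denote $d/dy$. The preferred observers, with velocity $(\partial_{T}-\beta\partial_{y})/N$, have acceleration and expansion
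\begin{equation}
a=\frac{N'}{N},\qquad K=-\frac{\beta'}{N}.
\end{equation}
The maximal foliations, $K=0$, are thus those with constant shift. For them
\begin{equation}
N^{2}=f+\beta^{2},\qquad N'=\frac{1}{2}\frac{df}{dx}.
\label{max}
\end{equation}

The choice made in \cite{costa,HO} is $\beta=0$, for which the slices end at the Killing horizon $f=0$. For $\beta>0$ they pass smoothly through it into the ergoregion $N<\beta$, and they continue as long as $N>0$. A double zero of $f+\beta^{2}$ is a regular universal horizon. We do not claim that every pair $(f,\beta)$ solves the field equations of \cite{costa}. The derivations below use only the form (\ref{adm}), so they apply to any stationary background.

\section{CM ENERGY OF PARTICLE COLLISION NEAR THE HORIZON}

Let $\omega$ and $k$ be the energy and momentum of a particle in the preferred frame. We take the dispersion relation
\begin{equation}
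\omega^{2}=m^{2}+w(|k|)^{2},\qquad w(k)=\sqrt{k^{2}+\frac{k^{2z}}{\mu^{2z-2}}},\qquad z>1,
\label{disp}
\end{equation}
where $z=3$ is the value inherited from the 3+1-D theory. Particles with $m=0$ and $k\neq0$ will be called photons, and a particle is ingoing if $k\leq0$. The function $w$ is the Euclidean norm of two non-negative convex functions, so it is convex. Its derivative $w_{k}$ satisfies $w_{k}\geq w/k\geq1$, and $w/k\rightarrow1$ as $k\rightarrow0$. Every particle has $\omega>|k|$.

The motion is generated by the conserved Killing energy \cite{cropp}
\begin{equation}
H=N\omega-\beta k .
\label{H}
\end{equation}
With a dot for $d/dT$, Hamilton's equations are
\begin{equation}
\dot{y}=Nv-\beta,\qquad \dot{k}=-F,\qquad F=N'\omega-\beta'k,\qquad v=\frac{d\omega}{dk}.
\label{eom}
\end{equation}
For $w(k)=k$ they are the geodesic equations.

A reaction is an event at which finitely many particles are replaced by finitely many others with the same totals $\Omega=\sum\omega_{i}$ and $P=\sum k_{i}$. It conserves $\sum H_{i}$ as well. A cascade is a finite system of particles, injected at arbitrary events, which move according to (\ref{eom}) and undergo finitely many reactions in $I$. Trajectories may cross without reacting. We write $E$ for the total Killing energy injected.

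One fact about reactions will be used repeatedly. Suppose that some of the products are prescribed, with totals $(\Omega_{1},P_{1})$, and that
\begin{equation}
\Omega-\Omega_{1}>|P-P_{1}|.
\label{react}
\end{equation}
Then the reaction can be completed with photons. Indeed, if $P\neq P_{1}$, the energy of $n$ photons of momentum $(P-P_{1})/n$ tends to $|P-P_{1}|$ as $n\rightarrow\infty$, so it is less than $\Omega-\Omega_{1}$ for large $n$. A pair of photons with opposite momenta takes up whatever energy remains.

The CM energy of a reaction is, as usual, the norm of its total momentum,
\begin{equation}
E_{cm}^{2}=-g^{\mu\nu}P_{\mu}P_{\nu}=\Omega^{2}-P^{2}.
\label{cm}
\end{equation}
It keeps its physical meaning although Lorentz invariance is broken. Since $\omega\geq\sqrt{m^{2}+k^{2}}$, the rest masses of the products add up to at most $E_{cm}$. Conversely, $n$ particles of mass $\mathcal{M}/n$ and momentum $P/n$ have a total energy tending to $\sqrt{\mathcal{M}^{2}+P^{2}}$. By (\ref{react}), any total mass $\mathcal{M}<E_{cm}$ is therefore kinematically allowed.

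We now take the static frame, $\beta=0$ and $N^{2}=f$. Consider two ingoing particles with Killing energies $E_{1},E_{2}>0$ and no turning point before the horizon. Each reaches any point outside the horizon in finite time, so they can be timed to meet there. From (\ref{disp}) and (\ref{H}),
\begin{equation}
\omega_{j}=\frac{E_{j}}{N},\qquad |k_{j}|=\mu\left(\frac{E_{j}}{\mu N}\right)^{1/z}\left(1+o(1)\right)\qquad(N\rightarrow0).
\label{kj}
\end{equation}
The momenta grow more slowly than the energies, and (\ref{cm}) gives
\begin{equation}
E_{cm}=\frac{E_{1}+E_{2}}{N}\left[1-O\!\left(N^{2-2/z}\right)\right]\longrightarrow\infty .
\label{static}
\end{equation}
This holds at every horizon of (\ref{f}), degenerate or not, for massive particles and photons alike. It cannot be improved. All Killing energies are positive in the static region, so any reaction in any cascade has $E_{cm}\leq\Omega\leq E/N$. For comparison, the head-on value in \cite{HO} is $2\sqrt{E_{1}E_{2}}/N$, which is smaller unless $E_{1}=E_{2}$.

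The divergence is already visible in a two-body final state. A pair of particles of momentum $P/2$ each can be created with the common mass $m_{*}$ given by $m_{*}^{2}=\Omega^{2}/4-w(|P|/2)^{2}$. By (\ref{kj}),
\begin{equation}
\lim_{N\rightarrow0}N^{2}m_{*}^{2}=\left(\frac{E_{1}+E_{2}}{2}\right)^{2}-\left(\frac{E_{1}^{1/z}+E_{2}^{1/z}}{2}\right)^{2z},
\end{equation}
which is positive for $E_{1}\neq E_{2}$ by the power mean inequality.

The same collision can supply the outgoing particle which was postulated in \cite{HO}. For an outgoing product with any $0<E_{3}<E_{1}+E_{2}$, the left side of (\ref{react}) is $(E_{1}+E_{2}-E_{3})/N$ and the right side is $O(N^{-1/z})$. The reaction is thus allowed close enough to the horizon, and the relativistic obstruction of \cite{leider,zas} disappears.

Let us add that for $w(k)=k$ an ingoing photon and an ingoing massive particle have $\omega_{1}\omega_{2}-k_{1}k_{2}\rightarrow m_{2}^{2}E_{1}/2E_{2}$, which is finite. The divergent photon case in \cite{HO}, although described there as infalling, is computed from oppositely directed momenta.

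\section{UPPER LIMIT OF THE CM ENERGY IN ARBITRARY CASCADES}

At a non-degenerate horizon the static observers have infinite acceleration, so it is natural to ask what remains of (\ref{static}) in a frame which crosses the horizon. In this section we assume
\begin{equation}
N'\geq|\beta'|\ \text{ on }I,\qquad N\rightarrow0\ \text{ and }\ \beta\rightarrow\beta_{0}>0\ \text{ at the inner end of }I.
\label{attr}
\end{equation}
The first condition is $a\geq|K|$. We consider any cascade with $E>0$ and look for a quantity which neither free motion nor reactions can increase. Additive quantities of this kind are familiar from the red-shift estimate \cite{DR} and have been applied to cascades in the Kerr metric \cite{kerr}. The one needed here is not additive.

At each time $T$ we list the particles as follows. A particle on its way to a reaction enters with its current $y$, $\omega$ and $k$. An input which has not yet been injected enters with its values at injection. A particle which will never react again keeps the values with which it was created or injected. In this section $\Omega(T)$ and $P(T)$ denote sums over the whole list. They are continuous and piecewise smooth, and $\sum H_{i}=E$ at all times. We define $R(T)$ by
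\begin{equation}
w(R)=\Omega ,
\end{equation}
so that $R$ is the momentum of a single photon carrying the energy of the entire list.

By (\ref{attr}) and $\omega\geq|k|$, each moving particle has $F_{i}\geq0$. Also $w(|k_{i}|)\leq\omega_{i}\leq\Omega$, whence $|k_{i}|\leq R$. Convexity then gives
\begin{equation}
|v_{i}|=\frac{w(|k_{i}|)}{\omega_{i}}\,w_{k}(|k_{i}|)\leq w_{k}(R).
\end{equation}
Summing over the moving particles we find
\begin{equation}
\dot{R}=-\frac{\sum v_{i}F_{i}}{w_{k}(R)}\leq\sum F_{i}=-\dot{P}.
\end{equation}
Hence $R+P$ never increases, and at all times
\begin{equation}
R+P\leq\sigma,\qquad \sigma=\max\Big\{0,\ w^{-1}\Big(\sum_{\rm inputs}\omega_{i}\Big)+\sum_{\rm inputs}k_{i}\Big\}.
\label{mono}
\end{equation}

A second inequality follows on integrating (\ref{attr}) from the inner end, which gives $|\beta-\beta_{0}|\leq N$. Every listed particle therefore satisfies
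\begin{equation}
H+\beta_{0}k=N\omega-(\beta-\beta_{0})k\geq0,
\label{pos}
\end{equation}
and the sum over the list yields $-P\leq E/\beta_{0}$.

The particles entering a reaction form part of the list, and each $\omega_{i}\pm k_{i}$ is positive. With $p=-P$ we thus have
\begin{equation}
E_{cm}^{2}\leq(\Omega+P)(\Omega-P)\leq w(\sigma+p)^{2}-p^{2}.
\end{equation}
For $p\geq0$ the last expression increases with $p$, since $w(\sigma+p)\geq p$ and $w_{k}\geq1$. For $p<0$ it is below its value at $p=0$. We conclude that \emph{under (\ref{attr}) every reaction in every cascade obeys}
\begin{equation}
E_{cm}^{2}\leq w\!\left(\sigma+\frac{E}{\beta_{0}}\right)^{2}-\frac{E^{2}}{\beta_{0}^{2}} .
\label{bound}
\end{equation}
The number of reactions and the masses of the intermediate particles do not appear. Of the form of $w$ we have used only convexity, $w(0)=0$ and $w_{k}\geq1$, so other powers of $k^{2}$ with positive coefficients may be added in (\ref{disp}).

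The constant $\sigma$ is easily estimated. The function $w^{-1}$ is subadditive and has slope at most one, while $\omega_{i}\leq m_{i}+w(|k_{i}|)$. Thus $w^{-1}(\sum\omega_{i})\leq\sum(m_{i}+|k_{i}|)$, and
\begin{equation}
\sigma\leq\sum_{\rm inputs}m_{i}\qquad\text{if all inputs are ingoing}.
\end{equation}
In particular $\sigma=0$ for ingoing photons.

To see that the bound is then sharp, inject two ingoing photons with energies $E_{1}+E_{2}=E$ at any point of $I$. Since $N+\beta\geq\beta_{0}$, they satisfy
\begin{equation}
\dot{y}=-(Nw_{k}+\beta)\leq-\beta_{0},\qquad E_{j}=Nw(|k_{j}|)+\beta|k_{j}|\geq\beta_{0}|k_{j}|.
\end{equation}
They can therefore be timed to meet arbitrarily close to the inner end. Their momenta stay bounded, so $|k_{j}|\rightarrow E_{j}/\beta_{0}$ there and
\begin{equation}
E_{cm}^{2}\longrightarrow\left[w(E_{1}/\beta_{0})+w(E_{2}/\beta_{0})\right]^{2}-E^{2}/\beta_{0}^{2}.
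\end{equation}
As $E_{2}\rightarrow0$ this tends to the right side of (\ref{bound}) with $\sigma=0$. Hence, \emph{over all cascades fed by ingoing photons of total Killing energy $E$,}
\begin{equation}
\sup E_{cm}=\mu\left(\frac{E}{\mu\beta_{0}}\right)^{z}.
\label{sharp}
\end{equation}
No arrangement of explosions does better than a single collision. The limit exceeds $E$ by an arbitrarily large factor when $E\gg\mu$, and it diverges as the static frame $\beta_{0}=0$ is approached.

The same inequalities exclude energy extraction. Suppose that $\beta\geq0$ and that the inputs are ingoing, so that $P\leq0$ at all times. A product can escape only if it has $k>0$ at some stage. Since $\dot{k}\leq0$, it then had $k>0$ at its creation. By (\ref{pos}),
\begin{equation}
\sum_{\rm escaping}H_{i}\leq\sum_{\rm all}(H_{i}+\beta_{0}k_{i})=E+\beta_{0}P\leq E .
\label{noext}
\end{equation}
This is a counterpart of the result of \cite{benkel} for Lifshitz dispersion and any number of reactions.

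\section{CASCADES WITH UNBOUNDED CM ENERGY}

We next show that a repulsive region, however weak, destroys the bound. In place of (\ref{attr}) we assume that there are points $y_{e}<y_{0}$ in $I$ with
\begin{equation}
N(y_{e})<\beta(y_{e}),\qquad\beta>0\ \text{ on }[y_{e},y_{0}],\qquad N'(y_{0})<0,
\label{rep}
\end{equation}
and that
\begin{equation}
\inf_{I}\frac{(N+|\beta|)\,|N'|}{N}=0 .
\label{store}
\end{equation}
The last condition holds if $N$ has a critical point or if the background is asymptotically flat. Only photons and one massive species, of any mass $m>0$, will be needed. The idea is to collect outward momentum at $y_{0}$ and carry it down to $y_{e}$. There it is discarded in particles of negative Killing energy, while fast photons bring the energy back.

\subsection{Weighted networks}

It is convenient to let particle numbers be real at first. Let $\mathcal{C}$ be the cone $\Omega\geq|P|$, whose interior contains the vector $(\omega,k)$ of every particle. A \emph{deposit} of size $\mathcal{E}$ at position $y$ is the vector $(\mathcal{E}/N(y),0)$, which has Killing energy $\mathcal{E}$ and no momentum.

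A \emph{network} is a finite set of lines, that is, segments of solutions of (\ref{eom}), each with a weight $\nu>0$. The end points of the lines are the vertices, and deposits may be supplied or withdrawn there. At each vertex we require the \emph{balance} to lie in $\mathcal{C}$. The balance is the sum of $\nu(\omega,k)$ over the incoming lines plus the supplied deposits, minus the corresponding outgoing and withdrawn quantities. Networks can be rescaled and added, and a deposit withdrawn from one can be supplied to another at the same event. In particular, a line can be started from a deposit $\mathcal{E}_{+}$ and ended in a deposit $\mathcal{E}_{-}$, where
\begin{equation}
\mathcal{E}_{\pm}=\nu N(\omega\pm|k|)=\nu\left(H+\beta k\pm N|k|\right)
\label{dep}
\end{equation}
is evaluated at the relevant end.

\subsection{Transfer of energy between two events}

We claim that a deposit can be moved from any event to any event of larger $T$ with an arbitrarily small fractional loss.

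Consider first a \emph{jump} between two given positions $y_{a}\neq y_{b}$, made by a photon of large Killing energy $H$. Uniformly between these points $|k|$ is of order $H^{1/z}$ and $|\dot{y}|$ is of order $H^{1-1/z}$. The flight time is a positive continuous function of $H$ which tends to zero. Every sufficiently small duration $\delta$ is therefore realized by some $H$, and $H\rightarrow\infty$ as $\delta\rightarrow0$. By (\ref{dep}) the fractional loss is $O(H^{1/z-1})$, so it vanishes with $\delta$. If $y_{a}=y_{b}$, two jumps through an auxiliary point have the same properties.

Consider next the \emph{storage} of a deposit at a point $y_{*}$, and let $c_{*}$ be the value there of the expression in (\ref{store}). We turn the deposit into massive particles with $k=0$, which involves no loss. Each has $H=N(y_{*})m$. After a short time $\tau$ it has $|k|=|N'(y_{*})|m\tau+o(\tau)$. Ending the line then loses, by (\ref{dep}), a fraction of at most $c_{*}\tau+o(\tau)$. A jump returns the deposit to $y_{*}$.

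Now let the two events be separated by the time $\Delta>0$, and put $\tau=\Delta/(n+1)$ with $n$ large. We jump to $y_{*}$ in the time $\tau/3$ and perform $n$ storage rounds. Each return jump is made so fast that it lasts less than $\tau/3n$ and loses less than $\tau^{2}$. The time left over lies between $0$ and $\tau$, and we use it for a last jump to the final position. As $n\rightarrow\infty$ the losses of the first and last jumps vanish, and the total fractional loss is at most $c_{*}\Delta+o(1)$. By (\ref{store}) we may choose $c_{*}$ as small as we wish, which proves the claim.

\subsection{The amplifying cycle}

Let $\gamma_{0}$ be the line of a massive particle which starts at $y_{0}$ with $k=0$. Initially $\dot{y}=-\beta<0$ and $\dot{k}=-N'(y_{0})m>0$. We stop it after a short time, at a point of $(y_{e},y_{0})$ where $k>0$.

Choose $\kappa>0$ so small that $Nv\leq\beta/2$ for a massive particle in the compact set $y_{e}\leq y\leq y_{0}$, $0\leq k\leq2\kappa$. Since $|\dot{k}|$ is bounded on this set, there is a time $\tau_{0}>0$ with the following property. A particle which starts in $(y_{e},y_{0}]$ with $k=\kappa$ keeps $\kappa/2\leq k\leq2\kappa$ for the time $\tau_{0}$, or until it reaches $y_{e}$. Meanwhile it drifts inward with a speed of at least $\min\beta/2$, although its momentum points outward.

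We start such a line $\gamma_{1}$ at the end of $\gamma_{0}$, a line $\gamma_{2}$ at the end of $\gamma_{1}$, and so on. After finitely many steps a line $\gamma_{l}$ ends at $y_{e}$. We give $\gamma_{0}$ weight one and fix the other weights so that $\nu k$ is the same on both sides of each junction. All the weights are positive, and $\gamma_{l}$ arrives with a total momentum $q>0$.

Let $h_{i}$ be the value of $\nu H$ on $\gamma_{i}$. The start of $\gamma_{0}$ needs a deposit $h_{0}>0$. At the $i$-th junction the momenta cancel, leaving a deposit $h_{i-1}-h_{i}$ which is withdrawn if positive and must be supplied if negative. By (\ref{dep}) the end of $\gamma_{l}$ yields the deposit $h_{l}+G$, where
\begin{equation}
G=\left[\beta(y_{e})-N(y_{e})\right]q>0 .
\end{equation}
These amounts telescope. If $D>0$ is the total to be supplied, the total withdrawn is $D+G$.

Choose any position $y_{s}$ in $I$ and two events $s_{-}$ and $s_{+}$ there, one before and one after the whole chain. Using the transfers of the previous subsection, each with loss at most $\epsilon$, we feed all the supplies from $s_{-}$ and send all the withdrawals to $s_{+}$. The resulting network turns a unit deposit at $s_{-}$ into a deposit of size
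\begin{equation}
g_{0}=(1-\epsilon)^{2}\left(1+G/D\right)
\end{equation}
at $s_{+}$. We fix $\epsilon$ so that $g_{0}>1$.

\subsection{Realization by particles}

It remains to replace the weights by integers. Fix $g$ with $1<g<g_{0}$, and a strictly decreasing function $\theta(T)$ with values in $(g/g_{0},1)$. Multiply the weight of each line by the value of $\theta$ at its starting time. Keep the unit supply at $s_{-}$ and withdraw only $g$ at $s_{+}$.

At a vertex with time $T$ the new balance is $\theta(T)$ times the old one plus extra terms. These are positive multiples of the incoming vectors, whose lines started earlier, and at $s_{\pm}$ a positive deposit. Every vertex has at least one such term, since a line cannot start from nothing. Every balance now lies in the interior of $\mathcal{C}$.

Next multiply the whole network by $\mathcal{E}$ and round the weights down to integers. The margins grow in proportion to $\mathcal{E}$, whereas the rounding errors are bounded. There is thus a number $\mathcal{E}_{*}$ such that all balances stay in the interior of $\mathcal{C}$ for $\mathcal{E}\geq\mathcal{E}_{*}$. This is the condition (\ref{react}), so each vertex is completed to a true reaction by photons which play no further part.

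Particles meeting at $s_{-}$ can stand in for the supplied deposit whenever $N(\Omega-|P|)\geq\mathcal{E}$. The particles which meet at $s_{+}$ then have $N(\Omega-|P|)\geq g\mathcal{E}$. The background is stationary, so the cycle can be repeated with the same period. Two ingoing photons of energies $E/3$ and $2E/3$ meeting at $y_{s}$ have $N(\Omega-|P|)=E-O(E^{1/z})$, and for large $E$ they start the process with $\mathcal{E}=E/2$.

Since $E_{cm}\geq\Omega-|P|$, we arrive at the following result. \emph{Under (\ref{rep}) and (\ref{store}), two ingoing photons of sufficiently large but fixed total energy $E$ can start a cascade in which, after $j$ cycles,}
\begin{equation}
E_{cm}\geq\frac{E}{2N(y_{s})}\,g^{\,j},\qquad g>1 .
\label{run}
\end{equation}
No further input is required. By (\ref{react}) the last reaction can put almost all of $Eg^{j}/2$ into a single outgoing photon. This photon escapes, because $\dot{y}=Nw_{k}-\beta\geq H/k>0$. The extracted energy, and the CM energy of its two-body collision with a fixed target, are therefore unbounded too.

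\subsection{Criterion for maximal foliations}

Let $\beta>0$ be constant and let $N\rightarrow0$ at the inner end of $I$. If $df/dx\geq0$ on $I$, then (\ref{attr}) holds by (\ref{max}). Suppose instead that $df/dx<0$ at some point $y_{0}$. Then $N$ has a maximum between the inner end and $y_{0}$, which gives (\ref{store}). Any point close enough to the inner end serves as $y_{e}$ in (\ref{rep}).

We have thus proved that \emph{the CM energy of cascades is bounded for every finite input if and only if $f$ is non-decreasing on $I$.} In that case (\ref{bound}) and (\ref{sharp}) hold with $\beta_{0}=\beta$, and otherwise (\ref{run}) holds. For the five-parameter family (\ref{f}), with $x>0$, the criterion reads
\begin{equation}
\frac{2A}{\eta}x^{4}-2C_{1}x^{3}-\frac{B}{\eta}x-\frac{2C}{3\eta}\geq0\qquad\text{on }I .
\end{equation}

\section{SOME EXAMPLES}

In this section $\beta$ is constant, and the suprema refer to cascades fed by ingoing photons.

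\subsection{Schwarzschild-like solution}

For $f=1-2M/x$ with $M>0$, the static frame gives
\begin{equation}
E_{cm}\simeq(E_{1}+E_{2})\sqrt{\frac{x}{x-2M}}
\end{equation}
for two infalling particles near the horizon. For $\beta>0$ the foliation covers $x>2M/(1+\beta^{2})$, where $f$ increases. The supremum is then $\mu(E/\mu\beta)^{z}$, independently of $M$.

\subsection{Reissner-Nordstr\"{o}m-like solution}

For $f=1-2M/x+Q^{2}/x^{2}$ with $M>|Q|>0$ we have
\begin{equation}
N^{2}=\beta^{2}-\beta_{c}^{2}+\left(\frac{M}{|Q|}-\frac{|Q|}{x}\right)^{2},\qquad\beta_{c}=\frac{\sqrt{M^{2}-Q^{2}}}{|Q|}.
\end{equation}
If $0<\beta\leq\beta_{c}$ the lapse increases outward from its largest zero, and the CM energy is bounded. The value $\beta=\beta_{c}$ is the one with a regular universal horizon, located at $x=Q^{2}/M$. For it
\begin{equation}
\sup E_{cm}=\mu\left(\frac{|Q|\,E}{\mu\sqrt{M^{2}-Q^{2}}}\right)^{z}.
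\label{RN}
\end{equation}
If $\beta>\beta_{c}$ the slices extend to $x=0$. The lapse then has a minimum at $x=Q^{2}/M$, inside the ergoregion, and it decreases with $x$ below that point. Conditions (\ref{rep}) and (\ref{store}) hold, and the CM energy is unbounded.

\subsection{The extremal case}

As $|Q|\rightarrow M$ the supremum (\ref{RN}) diverges like $(M^{2}-Q^{2})^{-z/2}$. At $|Q|=M$ we have $\beta_{c}=0$, so the static foliation is itself the regular one. Its acceleration $a=M/x^{2}$ is finite at the horizon, and (\ref{static}) gives
\begin{equation}
E_{cm}\simeq\frac{(E_{1}+E_{2})\,x}{x-M}.
\end{equation}
Here neutral, untuned infalling particles show the BSW effect in a frame of finite acceleration.

\subsection{Black holes with and without a potential well}

The solution $f=2Mx-2M/\eta x$ of \cite{costa}, with $M,\eta>0$, is increasing and obeys (\ref{sharp}) for every $\beta>0$. On the other hand, the choice $A=\eta$, $B=-4\eta$, $C=0$, $C_{1}=3$, $C_{2}=7$ gives
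\begin{equation}
f=x^{2}-6x+14-\frac{4}{x},\qquad\frac{df}{dx}=\frac{2(x-1)(x^{2}-2x-2)}{x^{2}} .
\end{equation}
There is a single horizon, at some $x<1$. Outside it $f$ decreases on $1<x<1+\sqrt{3}$, down to the positive value $14-6\sqrt{3}$. Although the repulsion acts only outside the horizon, the CM energy is unbounded for every $\beta>0$.

\subsection{Naked singularity}

If $f>0$ everywhere, all Killing energies are positive. The particles in any reaction then satisfy $0<N\Omega-\beta P\leq E$. The identity
\begin{equation}
(N\Omega-\beta P)^{2}-f\,(\Omega^{2}-P^{2})=(NP-\beta\Omega)^{2}
\end{equation}
gives
\begin{equation}
E_{cm}\leq E/\sqrt{f(x)}
\end{equation}
for every cascade and every shift. In the static frame two opposite photons of equal energy attain this value. The finiteness found in \cite{HO} for one collision thus extends to all cascades. Moreover, $E_{cm}\rightarrow0$ at a singularity where $f\rightarrow\infty$.

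\section{THE EFFECT OF ANGULAR MOMENTUM}

The bound (\ref{bound}) depends on the absence of transverse motion. To see this, add $r(y)^{2}(d\vartheta^{2}+\sin^{2}\vartheta\,d\varphi^{2})$ to (\ref{adm}). An equatorial particle of angular momentum $L$ has the transverse momentum $\ell=L/r$, and the argument of $w$ becomes $\sqrt{k^{2}+\ell^{2}}$. Reactions conserve both components of the momentum. In (\ref{react}), (\ref{cm}) and the definition of $\mathcal{C}$, the momentum $P$ is now a vector, and the accompanying arguments are unchanged. Radial particles still obey (\ref{eom}).

We keep (\ref{rep}) and (\ref{store}), except that $N'(y_{0})<0$ is replaced by
\begin{equation}
r'>0\quad\text{and}\quad\frac{r'}{r}>\frac{N'}{N}\qquad\text{at }y_{0}.
\label{cent}
\end{equation}
The repulsion was used only in the first line $\gamma_{0}$ of the cycle. Consider instead a photon which starts at $y_{0}$ with $k=0$ and $\ell>0$. Initially $\dot{y}=-\beta<0$ and $\dot{\varphi}>0$, while
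\begin{equation}
\dot{k}=-N'w(\ell)+N\ell\,w_{k}(\ell)\frac{r'}{r}\geq Nw(\ell)\left(\frac{r'}{r}-\frac{N'}{N}\right)>0 .
\end{equation}
For a sufficiently large integer $n$ it therefore completes the angle $2\pi/n$ at a point of $(y_{e},y_{0})$, with $k>0$.

Take $n$ equally spaced radial rays in the equatorial plane. From each of them launch, at the same time, two such lines of unit weight with opposite signs of $\ell$. Each ray emits zero total momentum, so a deposit suffices for the launch. Each ray later receives one line from either neighbor at a single event, where the transverse momenta cancel and the radial ones add. On every ray the pair thus acts exactly as $\gamma_{0}$ did. It starts from a deposit and ends with the same Killing energy and a positive radial momentum. The rest of Section V is carried out identically on all the rays, and (\ref{run}) follows with two input photons per ray.

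Conditions (\ref{store}) and (\ref{cent}) hold automatically if $N\rightarrow1$, $\beta\rightarrow0$, $r'\rightarrow1$ and $rN'\rightarrow0$ at infinity. Hence \emph{every such spherical black hole with an ergoregion and $\beta>0$ admits cascades of unbounded CM energy from a finite input.}

As an example take the Schwarzschild metric with its regular maximal foliation. This is the member $c_{13}=c_{14}=0$ of the exact family in \cite{BBM}. In units $M=1$, with $dr=N\,dy$,
\begin{equation}
\beta=\frac{3\sqrt{3}}{4r^{2}},\qquad N=\frac{r-3/2}{r^{2}}\sqrt{r^{2}+r+\frac{3}{4}},\qquad r>\frac{3}{2}.
\end{equation}
The quantity $b=r^{2}+3r/2+9/4$ exceeds both $27/4$ and $r^{2}+r+3/4$ in this range. It follows that
\begin{equation}
\frac{dN}{dr}=\frac{b}{r^{3}\sqrt{r^{2}+r+3/4}}\geq\frac{\sqrt{b}}{r^{3}}\geq\frac{3\sqrt{3}}{2r^{3}}=\left|\frac{d\beta}{dr}\right| ,
\end{equation}
so (\ref{attr}) holds with $\beta_{0}=1/\sqrt{3}$. Radial cascades fed by ingoing photons therefore have
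\begin{equation}
\sup E_{cm}=\mu\left(\sqrt{3}\,E/\mu\right)^{z},
\end{equation}
and by (\ref{noext}) they extract no energy. Once non-radial motion is admitted, the CM energy and the extracted energy are both unbounded on the same background. This does not conflict with \cite{benkel}, which treats a single radial splitting. It shows that, for Lifshitz matter, attractive gravity alone does not prevent extraction.

\section{CONCLUSION}

We have studied particle collisions near 1+1-D HL black holes with matter obeying the Lifshitz dispersion relation. In the static frame two infalling particles give $E_{cm}\simeq(E_{1}+E_{2})/N$, the largest possible value, so the explosive process assumed in earlier work is not needed. For maximal foliations which cross the horizon and end where the lapse vanishes, the outcome for all cascades is decided by the sign of $df/dx$. If gravity is nowhere repulsive the CM energy is bounded, with the exact supremum $\mu(E/\mu\beta)^{z}$ for ingoing photons. If it is repulsive anywhere, a finite input can produce exponential growth. In 3+1 dimensions the centrifugal force supplies the repulsion, even for the Schwarzschild black hole.

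These results are kinematical. We have not estimated cross sections or lifetimes, and the amplifying cycle uses reactions with many particles and may have a gain very close to one. Back-reaction must eventually stop the growth. We have also left open the cases $0\leq a<|K|$ for non-maximal foliations, and the least input energy for which the exponential growth can start.

\end{document}
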